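\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cU{\mathcal{U}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Galois theory of endomorphisms of projective space]
{Galois theory of endomorphisms of projective space}
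\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An endomorphism of $\PP^N$ over a number field $K$, together with a
$K$-rational point, determines an action of the absolute Galois group of $K$
on a tree of iterated preimages. The higher-dimensional form of Odoni's
conjecture predicts that, in every degree, the image can be the full
automorphism group of the tree. We prove that the image can have full Hausdorff
dimension, for every $K$, every $N\ge 2$ and every degree $d\ge2$. More
precisely, for a positive proportion of the maps defined over $\Q$, the index of
the image at level $n$ is a power of $2$ whose exponent is at most polynomial
in $n$, while the order of the ambient group is doubly exponential in $n$. The
proof is unconditional and uses four primes. We do not prove surjectivity, but
for even $d$ we reduce it to the independence of a sequence of discriminants.
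\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix integers $N\ge1$ and $d\ge2$, and put $D=d^N$. For a field $K$, write
$\End_d^N(K)$ for the set of morphisms $\PP^N\to\PP^N$ given by forms of degree
$d$ over $K$. Suppose that $K$ is a number field, $f\in\End_d^N(K)$ and
$\alpha\in\PP^N(K)$. The disjoint union of the sets $V_n=f^{-n}(\alpha)$,
$n\ge0$, becomes a rooted tree $T$ when each point is joined to its image.
We say that $T$ is \emph{complete} if $\#V_n=D^n$ for all $n$. The Galois
action on preimages defines the \emph{arboreal representation}
\[
\rho:\Gal(\overline K/K)\longrightarrow\Aut(T).
\]
Let $G$ be its image, and let $G_n$ be the group that $G$ induces on the
truncation $T_n$ of $T$ at level $n$.

The survey \cite[Question 5.3]{trends} asks, for endomorphisms of $\PP^N$, when
$\rho$ is surjective or has image of finite index; see also
\cite[Question 1.1]{BDGHT} and \cite{silverman}. The first thing to decide is
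whether a large image occurs at all.

\begin{conjecture}[Odoni's conjecture on $\PP^N$]\label{odoniconj}
For every number field $K$ and all $N\ge1$, $d\ge2$, there is a pair
$(f,\alpha)$ over $K$ such that $T$ is complete and $G=\Aut(T)$.
\end{conjecture}

For $N=1$ this goes back to Odoni \cite{odoni}, who asked for a polynomial
over any Hilbertian field of characteristic zero. Over number fields it was
proved by Specter \cite{specter}, and many cases were obtained by Looper
\cite{looper}, Kadets \cite{kadets}, and Benedetto and Juul \cite{BJ}. For
general Hilbertian fields it is false \cite{DK}.

Much less is known when $N\ge2$. A convenient measure of the size of $G$ is
its \emph{Hausdorff dimension}
\[
\dim G=\liminf_{n\to\infty}\frac{\log\#G_n}{\log\#\Aut(T_n)};
\]
see \cite{LP} for a study of this quantity when $N=1$. The higher-dimensional
images that have been determined come from commutative algebraic groups
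\cite{JR} or from products of maps in one variable \cite{BDGHT}. They have
dimension $0$. There are also results on the monodromy of generic or general
endomorphisms \cite{fakhruddin,zhang}, but Hilbert's irreducibility theorem
transfers such information to a number field for only finitely many levels at
a time. We have found no example in the literature with $N\ge2$, $K$ a number
field and $\dim G>0$.

Our main result shows that the index of $G_n$ can be kept very small in every
dimension and degree.

\begin{theorem}\label{main}
Let $N,d\ge2$, let $K$ be a number field, and let $\alpha\in\PP^N(\Q)$. There
are a set $S$ of four primes and non-empty open sets
$\cU_p\subset\End_d^N(\Q_p)$, $p\in S$, with the following property. If
$f\in\End_d^N(\Q)$ lies in every $\cU_p$, then $T$ is complete, and the groups
$G_n$ over $K$ satisfy, for all $n\ge1$:
\begin{enumerate}
\item the kernel of $G_n\to G_{n-1}$ contains $(A_D)^{D^{n-1}}$, so that
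$[\Aut(T_n):G_n]$ is a power of $2$;
\item for a constant $c$ depending only on $N$ and $d$,
\[
[\Aut(T_n):G_n]\le[K:\Q]\cdot 2^{\,c\,n^{1+2\log_2D}}.
\]
\end{enumerate}
\end{theorem}

The hypotheses are congruence conditions on the coefficients of $f$. They
therefore hold for a positive proportion of $\End_d^N(\Q)$, ordered by height.
Since $\#\Aut(T_n)=(D!)^{(D^n-1)/(D-1)}$, and since $\PGL_{N+1}(K)$ is
transitive on $\PP^N(K)$, we obtain the Hausdorff dimension form of
Conjecture~\ref{odoniconj} in all the remaining cases.

\begin{corollary}\label{dimone}
For every number field $K$, all $N,d\ge2$ and every $\alpha\in\PP^N(K)$, there
is $f\in\End_d^N(K)$ such that $T$ is complete and $\dim G=1$.
\end{corollary}

Part (2) of Theorem~\ref{main} comes from an exact surjectivity statement at
the vertices far from the root. It may be read as an irreducibility theorem
along the backward orbit of $\alpha$.

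\begin{theorem}\label{sections}
Let $(f,\alpha)$ be as in Theorem~$\ref{main}$. There is $c'=c'(N,d)$ such that
if $m\ge1$, $n\ge2\log_2m+c'$ and $\beta\in f^{-n}(\alpha)$, then
\[
\Gal\bigl(\Q(f^{-m}(\beta))/\Q(\beta)\bigr)\cong\Aut(T_m).
\]
\end{theorem}

We do not prove Conjecture~\ref{odoniconj} itself, nor that the index is
finite. The signs of an automorphism on the successive levels define a
surjection $\Aut(T)\to\prod_{n\ge1}\Z/2\Z$, and finitely many decomposition
groups generate only a finite subgroup of the target. Thus surjectivity cannot
be detected at finitely many primes. For even $d$, these signs are all that is
missing. Let $\Delta_n\in K^*/K^{*2}$ be the discriminant of the \'etale
$K$-algebra of $f^{-n}(\alpha)$.

\begin{theorem}\label{criterion}
Let $(f,\alpha)$ be as in Theorem~$\ref{main}$, with $d$ even. Then
$G=\Aut(T)$ if and only if $\Delta_1,\Delta_2,\ldots$ are independent in
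$K^*/K^{*2}$.
\end{theorem}

The usual arithmetic application of surjectivity does not need the missing
signs.

\begin{theorem}\label{density}
Let $(f,\alpha)$ be as in Theorem~$\ref{main}$, and let $\beta\in\PP^N(K)$
satisfy $f^n(\beta)\ne\alpha$ for all $n\ge0$. The primes $\mathfrak p$ of $K$
such that $f^n(\beta)\equiv\alpha\bmod\mathfrak p$ for some $n$ have natural
density zero.
\end{theorem}

When $N=1$, one expresses $\Delta_n$ through the critical orbits and looks for
a new prime dividing it to odd order; see \cite{stoll,specter} for polynomials
and Jones and Manes \cite[Section 3]{JM} for quadratic rational functions. When
$N\ge2$ the critical orbit consists of hypersurfaces, and we have no way to
produce such primes. We still use odd valuations of discriminants, but we find
them at the many places above $2$ of the fields $\Q(\beta)$, $\beta\in V_n$.

To do so, we construct $f$ with two features over $\Q_2$. The first is a box on
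which one inverse branch is close to the translation $s\mapsto s+1$, and which
the branch locus of $f$ crosses transversally. The second is a horseshoe whose
backward orbits reach every residue class of $s$ modulo $2^k$ in $O(k)$ steps.
Together they separate the first $2^k$ discriminants at a vertex of level
$O(k)$. The horseshoe is a $2$-adic version of the blenders of Bonatti and
D\'iaz \cite{BD}, which Dujardin \cite{dujardin} used to obtain persistent
intersections with the postcritical set on $\PP^N(\mathbb C)$. That finitely
many tree automorphisms can generate a group of dimension one was shown in
\cite{AV,siegenthaler}. The other three primes supply long cycles and
transpositions, much as in \cite{specter}.

\section{Preliminaries and notation}\label{prelim}

From now on $N,d\ge2$, so $D\ge4$. In this section $T$ is the complete $D$-ary
rooted tree. The \emph{children} of a vertex are its $D$ neighbors on the next
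level, and two children of one vertex are \emph{siblings}. We use the following
notation, both for $T$ and for its truncations.

\medskip
\noindent
\begin{tabular}{@{}l p{0.8\textwidth}@{}}
$W_n$ & the group $\Aut(T_n)=W_{n-1}\wr S_D$.\\[3pt]
$H_i$ & the image in $W_i$ of a group $H$ of tree automorphisms.\\[3pt]
$T^u$ & the subtree formed by $u$ and its descendants.\\[3pt]
$H^u$ & the group induced on $T^u$ by the stabilizer of $u$ in $H$.\\[3pt]
$\eps_{u,i}(g)$ & for $g$ fixing $u$, the parity (in $\F_2$) of the
permutation that $g$ induces on level $i$ of $T^u$.\\[3pt]
$\eps_i$ & the character $\eps_{u,i}$ when $u$ is the root.
\end{tabular}
\medskip

The abelianization of $A\wr S_D$ is $A^{\rm ab}\times\Z/2\Z$. It follows that
$(\eps_1,\dots,\eps_n)$ identifies $W_n^{\rm ab}$ with $\F_2^n$. We write $W_n'$
for the commutator subgroup. Note that
\begin{equation}\label{quotient}
W_m/(W_{m-1}')^D=M^D\rtimes S_D,\qquad M=\F_2^{m-1},
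\end{equation}
and that on $M^D$ the map $(\eps_2,\dots,\eps_m)$ is the sum of the $D$
coordinates.

\begin{definition}
A subgroup $H\le W_n$ is \emph{rich} if, for $1\le i\le n$, the group $H_i$
contains the subgroup $(A_D)^{V_{i-1}}$ of $\ker(W_i\to W_{i-1})$.
\end{definition}

If $H$ is rich, then it is transitive on each level, each $H^u$ is rich, and
$[W_i:H_i]$ is a power of $2$ with
\begin{equation}\label{richindex}
[W_i:H_i]\le2^{1+D+\dots+D^{i-1}}\le2^{D^i}.
\end{equation}

\begin{lemma}\label{threecycle}
Let $H\le W_n$ be rich, and let $a,b,c$ be distinct siblings. Then $H$
contains an element of odd order that permutes $a,b,c$ as the cycle
$(a\,b\,c)$ and fixes every vertex outside $Y=T^a\cup T^b\cup T^c$.
\end{lemma}

\begin{proof}
We use descending induction on the level $k$ of $a,b,c$. Choose $g\in H$ whose
image in $H_k$ is $(a\,b\,c)$. The odd-order part of $g$ is a power of $g$ with
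the same image, so we may assume that $g$ has odd order.

Suppose that $g$ moves a vertex outside $Y$, and let $i>k$ be the first level
where this happens. Each $w\in V_{i-1}\smallsetminus Y$ is fixed by $g$, and $g$
permutes the children of $w$ evenly because its order is odd. This permutation
is a product of $3$-cycles. By the inductive hypothesis, we may multiply $g$ by
elements supported below these vertices $w$ so that it becomes trivial on
$V_i\smallsetminus Y$. This does not alter $g$ on earlier levels. Now pass to
the odd-order part again, and repeat.
\end{proof}

\begin{lemma}\label{rigid}
Let $H\le W_n$ be rich, and suppose that $H^u=\Aut(T^u)$. Then $H$ contains
the commutator subgroup of $\Aut(T^u)$, acting trivially outside $T^u$.
\end{lemma}

\begin{proof}
Identify $\Aut(T^u)$ with $W_m$; we may assume $m\ge1$. The elements of $H$
that are trivial outside $T^u$ form a normal subgroup $R$ of $H^u=W_m$. By
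Lemma~\ref{threecycle}, $R$ contains an element $g$ of odd order that acts on
the children of $u$ as a cycle $(a\,b\,c)$.

Modulo $R$, each $x\in\Aut(T^a)$ equals $gxg^{-1}\in\Aut(T^b)$, and so commutes
with $\Aut(T^a)$. Thus $R\supset(W_{m-1}')^D$. In the quotient
\eqref{quotient}, the elements $x^{-1}gxg^{-1}$ and their conjugates generate
all vectors of $M^D$ with sum zero. Dividing by these leaves $M\times S_D$, in
which $g$ has image $(0,(a\,b\,c))$ because its order is odd. Hence $W_m/R$ is
abelian.
\end{proof}

Finally, conjugating $(f,\alpha)$ by an element of $\PGL_{N+1}(\Q_p)$ does not
change the action of $\Gal(\overline\Q_p/\Q_p)$ on $T$. We are therefore free
to use different coordinates at each prime, and to place $\alpha$ at any point
of $\PP^N(\Q_p)$.

\section{Ramification and Galois theory at odd primes}\label{odd}

In this section we prove part (1) of Theorem~\ref{main}. We first give a
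criterion for richness, and then realize its three hypotheses at three primes.

\begin{proposition}\label{richcrit}
Let $G\le\Aut(T)$ satisfy the following conditions.
\begin{enumerate}
\item[(a)] Some $\sigma\in G$ acts as a $D^n$-cycle on $V_n$ for every $n$.
\item[(b)] For each $n\ge0$, some element of $G$ fixes a vertex of $V_n$ and
acts on its children as a $(D-1)$-cycle.
\item[(c)] For each $n\ge0$, some $\tau\in G$ fixes a vertex $a\in V_n$ and
acts on its children as a transposition. If $n\ge1$, then $\tau$ also fixes all
siblings of $a$, and all children of one sibling $b$.
\end{enumerate}
Then every $G_n$ is rich.
\end{proposition}

\begin{proof}
The stabilizer of any vertex induces on its children a transitive group
containing a $(D-1)$-cycle and a transposition. This group is $S_D$. In
particular $G_1=S_D$.

Suppose that $G_n$ is rich, with $n\ge1$, and let
$R=\ker(G_{n+1}\to G_n)\le(S_D)^{V_n}$. Each coordinate projection of $R$ is
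normal in $S_D$, and contains a $D$-cycle coming from $\sigma^{D^n}$. It
therefore contains $A_D$, and it equals $S_4$ if $D=4$. So
$R'=[R,R]\le(A_D)^{V_n}$ surjects onto each factor. We must show that $R'$ is
the whole product.

Assume first that $D\ge5$. A subdirect product of non-abelian simple groups is
a direct product of full diagonal subgroups, indexed by the blocks of a
partition of the factors (Scott's lemma \cite{scott}). For $R'$, this partition
of $V_n$ is $G_n$-invariant. Suppose that a block contains two vertices $v,w$.
Since $G_n$ is rich, it contains a $3$-cycle of siblings that moves $v$ and
fixes $w$. Hence the block contains two siblings, and by the double transitivity
of $A_D$ it contains all siblings of $v$. By transitivity, the vertices $a,b$
of (c) lie in one block. Now $\tau$ centralizes the $b$-coordinate of the
corresponding diagonal subgroup, so it centralizes the $a$-coordinate as well.
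This is impossible, because a transposition does not centralize $A_D$. Thus all
blocks are singletons.

Now let $D=4$, and let $\mathsf V\le A_4$ be the Klein four-group. The image
$L$ of $R'$ in $(A_4/\mathsf V)^{V_n}\cong\F_3^{V_n}$ is stable under $G_{n+1}$.
An element fixing $w\in V_n$ multiplies the $w$-coordinate by its sign on the
children of $w$. Add a third sibling to $a,b$. The signs of $\tau$ at these three
vertices are not all equal, so we can name them $x,y,z$ in such a way that the
sign is $\varsigma$ at $x$ and $-\varsigma$ at $y$ and $z$. Let $g\in G_{n+1}$
be a lift of $(x\,y\,z)\in G_n$ of odd order. It acts trivially on all
coordinates other than $x,y,z$.

Take $l\in L$ with $l_x\ne0$. Then $l'=(1+\varsigma\tau)l$ is non-zero at $x$
and zero at $y,z$. Next, $l''=(1-g)l'$ is supported in $\{x,y,z\}$ and is
non-zero at $x$. Finally, $(1+\varsigma\tau)l''$ has support $\{x\}$. By
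transitivity $L=\F_3^{V_n}$.

For $v\in V_n$ we can thus find $r\in R'$ whose $v$-coordinate has order $3$
and whose other coordinates lie in $\mathsf V$. Choose
$r'\in[R',R']\le\mathsf V^{V_n}$ with $r'_v\ne1$. Then $[r,r']$ is a
non-trivial element of $\mathsf V^{V_n}$ supported at $v$. Its conjugates
generate $\mathsf V^{V_n}$, and so $R'=(A_4)^{V_n}$.
\end{proof}

For $w\in\Z[t]$ of degree at most $2$ with $w(0)=0$, consider the polynomial
map
\[
\phi_w(x_1,\dots,x_N)=
\bigl(x_N^d-w(x_1),\ x_2-x_1^d,\ \dots,\ x_N-x_{N-1}^d\bigr).
\]
Its leading forms have no common non-trivial zero in any characteristic, so it
extends to an endomorphism of $\PP^N$ over $\Z$. Putting $t=x_1$, we see that
its fiber over the origin is defined by
\begin{equation}\label{fiberzero}
t^D-w(t)=0,\qquad x_i=t^{d^{i-1}}.
\end{equation}

Given a prime $p$, choose coordinates in which $\alpha=(p,0,\dots,0)$. Let
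$\cU_p(w)$ be the open set of maps given by forms over $\Z_p$ that are congruent
modulo $p^2$ to those of $\phi_w$. Such a map is finite and flat of degree $D$
over $\Z_p$. Its fiber over an integral point is therefore a product of local
rings, one for each point of the reduced fiber.

\begin{lemma}\label{eisenstein}
Let $f\in\cU_p(w)$, and suppose that $0$ is a root of $t^D-w(t)$ modulo $p$ of
multiplicity $e\ge2$. Then there is a path $\alpha=a_0,a_1,a_2,\ldots$ in $T$
such that each $a_n$ reduces to the origin and $\Q_p(a_{n+1})/\Q_p(a_n)$ is
totally ramified of degree $e$.
\end{lemma}

\begin{proof}
Expand $f=(f_1,\dots,f_N)$ in power series at the origin. Suppose that
$\beta=a_n$ reduces to the origin and that $\pi=\beta_1-f_1(0)$ is a
uniformizer of the ring of integers $\mathcal O$ of $\Q_p(\beta)$. This holds
for $n=0$. The local factor at the origin of the fiber over $\beta$ is
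\[
A=\mathcal O[[x_1,\dots,x_N]]/(f_1-\beta_1,\dots,f_N-\beta_N),
\]
which is free of rank $e$ over $\mathcal O$. Modulo the square of the ideal
$(\pi,x_1,\dots,x_N)$, we have $f_1-\beta_1\equiv-\pi$, and
$f_i-\beta_i\equiv x_i+c_i\pi$ for $i\ge2$ and some $c_i\in\mathcal O$. So the
maximal ideal of $A$ is generated by $x_1$. Thus $A$ is a discrete valuation
ring, totally ramified over $\mathcal O$, and it defines $a_{n+1}$. Since
$p\mid f_1(0)$ and $e\ge2$, the element $x_1-f_1(0)$ is again a uniformizer.
\end{proof}

We need one more fiber. For $w=2^{D-2}t^2$, the point
$\bar b=(2,2^d,\dots,2^{d^{N-1}})$ satisfies \eqref{fiberzero}. The fiber of
$\phi_w$ over $\bar b$ is given by $x_i=x_{i-1}^d+2^{d^{i-1}}$ for $i\ge2$,
together with
\[
q(t):=x_N^d-2^{D-2}t^2-2=0.
\]
The polynomial $q\in\Z[t]$ is monic of degree $D$ and Eisenstein at $2$, so its
discriminant is non-zero.

Choose distinct primes $p_1,p_2,p_3>D$ that split completely in $K$, with
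$p_2\equiv1\bmod(D-1)$ and with $p_3$ not dividing the discriminant of $q$. Let
$h\in\Z$ be a primitive root modulo $p_2$, and set
\[
\cU_{p_1}=\cU_{p_1}(0),\qquad\cU_{p_2}=\cU_{p_2}(ht),\qquad
\cU_{p_3}=\cU_{p_3}(2^{D-2}t^2).
\]

\begin{theorem}\label{richthm}
If $f\in\End_d^N(\Q)$ lies in $\cU_{p_1}$, $\cU_{p_2}$ and $\cU_{p_3}$, then
$T$ is complete and every $G_n$ is rich, both over $K$ and over $\Q$.
\end{theorem}

\begin{proof}
The decomposition groups at the $p_i$ lie in $\Gal(\overline K/K)$. We find in
them the elements required by Proposition~\ref{richcrit}.

At $p_1$, Lemma~\ref{eisenstein} applies with $e=D$. The point $a_n$ generates
a totally and tamely ramified extension of degree $D^n$. Hence $T$ is complete,
and a generator of tame inertia gives (a).

Modulo $p_2$ we have $t^D-ht=t(t^{D-1}-h)$, and the second factor is
irreducible by Kummer theory. By Hensel's lemma, a $\Q_{p_2}$-point reducing
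to the origin has one preimage of the same kind, and $D-1$ others that
Frobenius permutes cyclically. This gives (b).

At $p_3$, Lemma~\ref{eisenstein} applies with $e=2$, and the non-zero roots of
\eqref{fiberzero} are simple. So the inertia group of $\Q_{p_3}(a_n)$ fixes
$D-2$ children of $a_n$, and contains an element $\tau$ exchanging the other
two. Let $n\ge1$. One sibling of $a_n$ is its quadratic conjugate, and the
others are unramified over $\Q_{p_3}(a_{n-1})$, so $\tau$ fixes them all. One of
them, $b$, reduces to $\bar b$. Since $q$ is separable modulo $p_3$, the
children of $b$ are unramified over $\Q_{p_3}(b)$, and $\tau$ fixes them too.
This gives (c).
\end{proof}

\section{Discriminants and $2$-adic dynamics}\label{twoadic}

Let $\ord$ denote the valuation of $\Q_2$. By Kummer theory there is
$\sigma\in\Gal(\overline\Q_2/\Q_2)$ with
$\sigma(\sqrt a)=(-1)^{\ord a}\sqrt a$ for all $a\in\Q_2^*$. The parity of
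$\sigma$ on the geometric points of a finite \'etale $\Q_2$-scheme is then the
parity of the valuation of its discriminant. The purpose of this section is to
prove the following.

\begin{theorem}\label{localthm}
There are a non-empty open set $\cU_2\subset\End_d^N(\Q_2)$ and an integer
$r=r(N,d)\ge0$ with the following property. Let $f\in\cU_2$ have complete tree
$T$, and let $1\le m\le2^k$ and $n\ge2k+r+4$. Then there is a set
$Y\subset V_n$ of $\Q_2$-rational vertices such that:
\begin{enumerate}
\item each $y\in Y$ has a $\Q_2$-rational child $b$ with $\eps_{b,i}(\sigma)=0$
for all $i\ge1$;
\item the vectors $(\eps_{y,1}(\sigma),\dots,\eps_{y,m}(\sigma))$, $y\in Y$,
span $\F_2^m$.
\end{enumerate}
\end{theorem}

Most of the tree will not need to be understood. Call a point of
$\PP^N(\overline\Q_2)$ \emph{even} if its field of definition contains
$\sqrt5$. Preimages of even points are even. Since $\Q_2(\sqrt5)$ is the
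unramified quadratic extension, the field of an even point has even residue
degree. Its discriminant is the norm of its different, and so has even
valuation. Thus
\begin{equation}\label{evenpoints}
\text{$\sigma$ acts evenly on each Galois orbit of even points.}
\end{equation}
Let $E$ be the compositum of all extensions of $\Q_2$ of degree at most $2D$,
which is a finite extension. The non-even points of $\PP^N(E)$ form a compact
set, being the union of the $\PP^N(E')$ over the subfields $E'\subset E$ that
contain $\Q_2$ but not $\sqrt5$.

We build $f$ from the two quadratic rational functions
\[
g_0(z)=z-\frac5z,\qquad g_1(z)=80\Bigl(1+\frac1z\Bigr)^2-1.
\]
The first has a fixed point of multiplier $1$ at $\infty$. The second has
$\infty$ as a critical value, and has a horseshoe on $4+8\Z_2$. They agree at
the roots of $z^3-79z^2-165z-80$, and by the Newton polygon one such root $\nu$
lies in $\Z_2$ and has valuation $4$.

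Let $X_0,\dots,X_N$ be homogeneous coordinates. Put $z=X_1/X_0$,
$\ell=X_1-\nu X_0$, and
\begin{align*}
P_0&=X_1^2-5X_0^2, & Q_0&=X_0X_1,\\
P_1&=(79X_1^2+160X_0X_1+80X_0^2)/\nu, & Q_1&=X_1^2/\nu.
\end{align*}
Then $g_i=P_i/Q_i$, and $\ell$ divides both $P_1-P_0$ and $Q_1-Q_0$. For
$\mu\in\Q_2\smallsetminus\{0,1\}$, define quadratic forms
\[
P=P_0+X_2\frac{P_1-P_0}{\ell},\qquad
Q=Q_0+X_2\frac{Q_1-Q_0}{\ell}+\frac{X_2(X_2-\ell)}{\nu\mu}.
\]
The pair $(P,Q)$ restricts to $(P_0,Q_0)$ on $X_2=0$ and to $(P_1,Q_1)$ on
$X_2=\ell$. Its restriction to $X_2=\mu\ell$ tends to $(P_0,Q_0-\ell^2/\nu)$ as
$\mu\to0$. The binary forms $P_0$, $P_1$ and $Q_0-\ell^2/\nu$ have
discriminants $20$, $320/\nu^2$ and $5$, all of which lie in the open set
$5\Q_2^{*2}$. We can therefore fix a small $\mu$, and then a small non-zero
$\xi\in32\Z_2$, so that the following binary forms have discriminant in
$5\Q_2^{*2}$:
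\begin{equation}\label{inertforms}
\begin{gathered}
\text{$P$ and $P-\xi Q$, restricted to $X_2=0$, $X_2=\ell$ or $X_2=\mu\ell$;}\\
\text{$Q$, restricted to $X_2=\mu\ell$.}
\end{gathered}
\end{equation}

Next we define a form $C$ of degree $d-2$ and forms $H_2,\dots,H_N$ of degree
$d$. If $d$ is even, put $X_{N+1}=0$ and
\[
C=P_0^{(d-2)/2},\qquad
H_i=\bigl(X_i(X_i-\ell)-\ell X_{i+1}\bigr)(X_i^2-5\ell^2)^{(d-2)/2}.
\]
If $d$ is odd, put
\begin{align*}
C&=(X_1-\xi X_0)P_0^{(d-3)/2},\\
H_2&=X_2(X_2-\ell)(X_2-\mu\ell)(X_2^2-5\ell^2)^{(d-3)/2},\\
H_i&=X_i(X_i^2-5\ell^2)^{(d-1)/2}\qquad(3\le i\le N).
\end{align*}
We write a point with $\ell\ne0$ as $(z,x)$, where $z\in\PP^1$ and
$x=(x_2,\dots,x_N)$ with $x_i=X_i/\ell$. For a scalar $a$, we abbreviate
$x=(a,0,\dots,0)$ to $x=a$.

A \emph{parameter} is a pair $\lambda=(F,\eta)$, where $F=(F_0,\dots,F_N)$ is a
tuple of forms of degree $d$ over $\Q_2$ and $\eta\in\Q_2$. For a point
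$y=[y_0:\dots:y_N]$ with $\ell(y)\ne0$, let $Z_\lambda(y)\subset\PP^N$ be the
scheme defined by
\begin{equation}\label{system}
y_0F_1-y_1F_0=0,\qquad F_i=\eta\,x_i(y)\,(F_1-\nu F_0)\quad(2\le i\le N).
\end{equation}
Call $\lambda$ \emph{admissible} if $\eta\ne0$ and the $F_i$ have no common
zero. In that case $Z_\lambda(y)$ is the fiber over $y$ of
\[
f_\lambda=[F_0:F_1:F_2/\eta:\dots:F_N/\eta]\in\End_d^N(\Q_2).
\]
We study these fibers near the degenerate parameter
\[
\lambda_0=\bigl((CQ,CP,H_2,\dots,H_N),\,0\bigr).
\]
Let $\Sigma_0$ be empty if $d$ is even, and
$\Sigma_0=\{(\xi,0),(\xi,1),(\xi,\mu)\}$ if $d$ is odd. Put
$\Sigma=\Sigma_0\cup\{(0,0),(0,1)\}$.

\begin{lemma}\label{limitfibers}
If $z(y)\in\{0,\xi\}$, then the non-even points of $Z_{\lambda_0}(y)$ are the
points of $\Sigma_0$, and they are simple. If $z(y)=\infty$, then the non-even
points are $(\infty,0)$ and the points of $\Sigma$. Of these, $(0,1)$ has
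multiplicity two and the others are simple.
\end{lemma}

\begin{proof}
On $\ell=0$ we have $H_i=X_i^d$, so the only common zero of the $H_i$ there is
$[1:\nu:0:\dots:0]$. At this point $C\ne0$, and $P/Q=g_0(\nu)$ has valuation
$-4$. So it lies in none of the schemes in question.

On $\ell\ne0$, the equations $H_i=0$ involve only $x$. Their non-even solutions
are $x=0$, $x=1$ and, for odd $d$, $x=\mu$. For odd $d$ this is clear. For even
$d$, solve for $x_N,x_{N-1},\ldots$ in turn: at a non-even point, $x_{i+1}=0$
gives $x_i\in\{0,1\}$, whereas $x_{i+1}=1$ would give $x_i^2-x_i-1=0$, of
discriminant $5$. These solutions are simple, since the Jacobian matrix is
triangular with non-zero diagonal.

It remains to solve $C\cdot(y_0P-y_1Q)=0$ on these two or three lines. The
non-even zeros of $C$ form $\Sigma_0$. By \eqref{inertforms}, the second factor
has non-even zeros only when $z(y)=\infty$ and $x\in\{0,1\}$. They are then the
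zeros of $Q_0=X_0X_1$ and of $Q_1=X_1^2/\nu$.
\end{proof}

\begin{lemma}\label{nearfibers}
There are a neighborhood $\Omega$ of $\Sigma$ in $\PP^N(E)$, a neighborhood
$\Lambda_0$ of $\lambda_0$, a set
\[
\cB_0=\{(z,x)\in\PP^N(\Q_2):|1/z|\le\delta,\ x\in\Z_2^{N-1}\}
\qquad(\delta>0),
\]
and locally analytic maps $\psi$ and $\theta$ from $\Lambda_0\times\cB_0$ to
$\PP^N(\Q_2)$ and $\Q_2$, such that the following hold for all admissible
$\lambda\in\Lambda_0$.
\begin{enumerate}
\item If $y\in\Omega$ has degree at most $2$ over $\Q_2$, then each non-even
point of $f_\lambda^{-1}(y)$ lies in $\Omega$ and has the same field of
definition as $y$.
\item If $y\in\cB_0$, then $f_\lambda^{-1}(y)$ is the disjoint union of the
point $\psi(y)$, a non-empty set of $\Q_2$-points of $\Omega$, a copy of
$\Spec\Q_2[Z]/(Z^2-\theta(y))$ whose points lie in $\Omega$, and a scheme whose
points are all even.
\end{enumerate}
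\end{lemma}

\begin{proof}
The system \eqref{system} depends only on $F$, $z(y)$ and $\eta x(y)$. By the
implicit function theorem, each simple point in Lemma~\ref{limitfibers}
continues to a locally unique simple solution, given by convergent power
series over $\Q_2$ in these quantities. This solution is defined over
$\Q_2(y)$. Let $\psi$ be the continuation of $(\infty,0)$.

At the double point $(0,1)$, the last $N-1$ equations can be solved for $x$.
Weierstrass preparation then replaces the first equation by a monic quadratic
equation in $z$ with analytic coefficients. Let $\theta$ be its discriminant.

For admissible $\lambda$ the fiber has length $D$, so all of its points lie in
$\PP^N(E)$ when $y$ has degree at most $2$. The non-even points of $\PP^N(E)$
form a compact set, and the equations vary continuously. Hence, once $\Omega$,
$\delta$ and $\Lambda_0$ are small enough, every non-even point of the fiber is
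among the solutions just constructed.

Fix such an $\Omega$, compact and open. At $\lambda=\lambda_0$, the points of
$\Sigma_0$ solve \eqref{system} for every $y$, so their continuations are
constant in $y$. After shrinking $\Lambda_0$, these continuations therefore map
$\Omega$ into $\Omega$. This proves (1). After shrinking $\delta$ and
$\Lambda_0$ further, the solutions over $\cB_0$ that continue points of $\Sigma$
also lie in $\Omega$. The continuation of $(0,0)$ is $\Q_2$-rational, and (2)
follows.
\end{proof}

We now perturb the fixed point of $g_0$ into a translation. For a small
non-zero $\kappa\in4\Z_2$, let $\lambda_\kappa$ be obtained from $\lambda_0$ by
replacing $CQ$ with
\[
CQ-\kappa(\ell-X_2)\ell^{d-1}.
\]
Consider the two boxes
\begin{align*}
\cA&=\{(z,x):z=4+8s,\ s\in\Z_2,\ x\in\Z_2^{N-1}\},\\
\cB&=\{(z,x):1/z=\kappa s,\ s\in\Z_2,\ x\in\Z_2^{N-1}\}.
\end{align*}
From here on we use $(s,x)$ as coordinates on each of them, with the maximum
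norm. Say that two maps are \emph{close} if their difference has supremum norm
and Lipschitz constant at most $1/4$.

\begin{lemma}\label{branches}
One can choose $\kappa$, an integer $r\ge0$, a residue class $J\subset\Z_2$
modulo $2^r$, and a neighborhood $\Lambda\subset\Lambda_0$ of $\lambda_\kappa$,
so that $\cB\subset\cB_0$ and the following hold for all admissible
$\lambda\in\Lambda$.
\begin{enumerate}
\item The branch $\psi$ maps $\cB$ to $\cB$ and is close to
$(s,x)\mapsto(s+1,0)$.
\item On $\cB$, the function $\tilde\theta=\theta/(320\kappa)$ is close to $s$.
\item There are inverse branches $\chi_0,\chi_1:\cA\to\cA$ of $f_\lambda$ with
$\chi_i$ close to $(s,x)\mapsto(\gamma_i(s),1)$, where
$\gamma_i:\Z_2\to i+2\Z_2$ multiplies all distances by $1/2$.
\item There is an inverse branch $\chi:\{(s,x)\in\cA:s\in J\}\to\cB$ of
$f_\lambda^2$ that is close to $(s,x)\mapsto(\gamma(s),1)$, where
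$\gamma:J\to\Z_2$ multiplies all distances by $2^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\kappa$ so small that $\lambda_\kappa$ is interior to $\Lambda_0$ and
$\cB\subset\cB_0$. Simple solutions of \eqref{system} are locally analytic in
$(\lambda,y)$, as is $\theta$. On a compact open set of points $y$ they
therefore vary continuously with $\lambda$, in both the supremum norm and the
Lipschitz seminorm. So it suffices to verify the four statements for simple
solutions of \eqref{system} at $\lambda=\lambda_\kappa$.

At this parameter $\eta=0$, and the solutions do not depend on $x(y)$. On the
line $x=1$ they include the solutions of $g_1(z)=z(y)$. On the line $x=0$ they
include those of $g_{0,\kappa}(z)=z(y)$, where, with $t=1/z$,
\[
\frac1{g_{0,\kappa}}=\frac{Q_0}{P_0}-\kappa\frac{\ell^d}{CP_0}
\in t-\kappa+t^3\Z_2[[t]]+\kappa t\,\Z_2[[t]].
\]
In the coordinate $s=t/\kappa$, this map is close to $s\mapsto s-1$. It is thus
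a bijective isometry of $\Z_2$ whose inverse is close to $s\mapsto s+1$. This
gives (1).

If $t=1/z(y)$, the quadratic equation at the double point is
$t(79z^2+160z+80)=z^2$. Its monic form has discriminant
\[
\theta=\frac{320\,t(1+t)}{(1-79t)^2},
\]
which gives (2).

For $z=4+8s$ we compute
\[
g_1(z)=4+8\cdot\frac{5u(u+1)}2,\qquad u=\frac{2+3s}{1+2s}.
\]
The map $s\mapsto u$ is a bijective isometry of $\Z_2$. The map
$u\mapsto u(u+1)/2$ takes each class modulo $2$ bijectively onto $\Z_2$, and
doubles distances. Since $C$ has no zero on $4+8\Z_2$, we obtain two simple
solutions, and (3) follows.

Finally, $g_1(\infty)=79$ and $g_0(79)=4\cdot1559/79\in4+8\Z_2$. The map $g_1$
is unramified at $\infty$, the map $g_0$ is unramified at $79$, and $C$ vanishes
at neither point. So $g_{0,\kappa}\circ g_1$ is analytic in $(t,\kappa)$ near
$(0,0)$, with non-zero $t$-derivative. For small $\kappa$, it maps the disc
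$t\in\kappa\Z_2$ bijectively onto a disc in $4+8\Z_2$ and multiplies distances
by a constant. Let $J$ be this disc in the coordinate $s$, and let $\gamma$ be
the inverse map. This gives (4).
\end{proof}

Let $\cU_2$ be the set of maps $f_\lambda$ with $\lambda$ admissible and
interior to $\Lambda$. It is open and non-empty. Choose coordinates so that
$\alpha\in\cA$. For the rest of the section, fix $f\in\cU_2$ whose tree is
complete. In particular, $\theta(y)\ne0$ at every vertex $y\in\cB$.

\begin{lemma}\label{signformula}
Let $y\in\cB$ be a vertex of $T$. Then, for all $i\ge1$,
\begin{equation}\label{signs}
\eps_{y,i}(\sigma)\equiv\sum_{j=0}^{i-1}D^{\,i-1-j}\ord\theta(\psi^j(y))\pmod2.
\end{equation}
Moreover, $y$ has a $\Q_2$-rational child $b$ with $\eps_{b,i}(\sigma)=0$ for
all $i$.
\end{lemma}

\begin{proof}
Divide $f^{-i}(y)$ according to the children of $y$ listed in
Lemma~\ref{nearfibers}(2). By \eqref{evenpoints}, even points do not affect the
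parity. If $b\in\Omega$ is a rational child, then all its non-even descendants
are rational by Lemma~\ref{nearfibers}(1). So $b$ contributes nothing, and the
last assertion follows.

Consider the two children defined by $Z^2=\theta(y)$. If $\theta(y)$ lies in
$\Q_2^{*2}$ or $5\Q_2^{*2}$, they contribute nothing by the previous paragraph,
and $\ord\theta(y)$ is even. Otherwise they are conjugate points with field
$L=\Q_2(\sqrt{\theta(y)})$, and $\sqrt5\notin L$. Each has $D^{i-1}$
descendants in $f^{-i}(y)$. The even ones have even degree over $L$, and the
others have field $L$. The number of conjugate pairs with field $L$ is
therefore congruent to $D^{i-1}$ modulo $2$. In all cases the contribution is
$D^{i-1}\ord\theta(y)$.

The remaining child is $\psi(y)$, so
\[
\eps_{y,i}(\sigma)\equiv\eps_{\psi(y),i-1}(\sigma)+D^{i-1}\ord\theta(y),
\]
where $\eps_{\psi(y),0}=0$. Induction on $i$ gives \eqref{signs}.
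\end{proof}

To use this formula we must know how $\tilde\theta$ varies along a
$\psi$-orbit, and which values it takes on a level of the tree. Call two
distinct points of a box \emph{horizontal} if $\|x-x'\|\le|s-s'|$. By the
ultrametric inequality, $\psi$, $\chi_i$ and $\chi$ take horizontal pairs to
horizontal pairs, and multiply their distances by $1$, $1/2$ and $2^r$
respectively. Likewise $\tilde\theta$ has values in $\Z_2$ and preserves the
distance of a horizontal pair.

\begin{lemma}\label{spacing}
Let $y\in\cB$ and $y_j=\psi^j(y)$. If $j,j'\ge k$ and $\ord(j-j')<k$, then
\[
\ord\bigl(\tilde\theta(y_j)-\tilde\theta(y_{j'})\bigr)=\ord(j-j').
\]
\end{lemma}

\begin{proof}
Write $y_j=(s_j,x_j)$. We claim that, for $j>i\ge0$,
\begin{equation}\label{dyadic}
\ord(s_{j+2^i}-s_j)=i,\qquad x_{j+2^i}\equiv x_j\pmod{2^{i+2}}.
\end{equation}
For $i=0$ this holds because $\psi(s,x)\equiv(s+1,0)\bmod4$. Assume it for $i$.
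Then $\|y_{j+2^i}-y_j\|=2^{-i}$ for $j>i$, and the Lipschitz bound in
Lemma~\ref{branches}(1) shows that $s_{j+2^i}-s_j$ is independent of $j>i$
modulo $2^{i+2}$. Adding the differences at $j$ and at $j+2^i$ gives
\[
\ord(s_{j+2^{i+1}}-s_j)=i+1,\qquad x_{j+2^{i+1}}\equiv x_j\pmod{2^{i+2}}
\]
for $j>i$. One more application of $\psi$ improves the last modulus to
$2^{i+3}$ for $j>i+1$. This proves \eqref{dyadic}.

Now let $i=\ord(j-j')<k$. Up to sign, $y_j-y_{j'}$ is a sum of an odd number of
the differences in \eqref{dyadic}. Hence $y_j$ and $y_{j'}$ are horizontal, at
distance $2^{-i}$.
\end{proof}

Define a \emph{$k$-net} in a box to be a set of $2^k$ pairwise horizontal
points whose $s$-coordinates are distinct modulo $2^k$. The map $\psi$ takes
$k$-nets in $\cB$ to $k$-nets, and on such a net $\tilde\theta$ takes every
value modulo $2^k$.

\begin{lemma}\label{nets}
For every $k\ge0$, the level $V_{k+r+2}$ contains a $k$-net in $\cB$.
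\end{lemma}

\begin{proof}
The set $\{\alpha\}$ is a $0$-net in $\cA$. If $Y$ is a $k$-net in $\cA$, then
$\chi_0(Y)\cup\chi_1(Y)$ is a $(k+1)$-net. Indeed, distances within each half
are halved, while points in different halves have $|s-s'|=1$ and so are
horizontal. Thus $V_{k+r}$ contains a $(k+r)$-net in $\cA$. Exactly $2^k$ of its
points have $s\in J$, and $\chi$ maps these to a $k$-net in $\cB$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{localthm}$]
By Lemma~\ref{nets}, there is a $(k+2)$-net $Y_0\subset V_{k+r+4}$ in $\cB$. Put
$Y=\psi^{\,n-k-r-4}(Y_0)\subset V_n$, and note that the exponent is at least
$k$. Part (1) follows from Lemma~\ref{signformula}. Since the linear system
\eqref{signs} is unitriangular, part (2) will follow if the vectors
\[
a(y)=\bigl(\ord\theta(\psi^j(y))\bmod2\bigr)_{0\le j<m},\qquad y\in Y,
\]
span $\F_2^m$.

Fix $j_0$ with $0\le j_0<m$. As $\psi^{j_0}(Y)$ is a $(k+2)$-net, there are
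$y,y'\in Y$ with
\[
\ord\tilde\theta(\psi^{j_0}(y))=k,\qquad
\ord\tilde\theta(\psi^{j_0}(y'))=k+1.
\]
If $0\le j<m$ and $j\ne j_0$, then $\ord(j-j_0)<k$, because $m\le2^k$. By
Lemma~\ref{spacing},
\[
\ord\tilde\theta(\psi^j(y))=\ord(j-j_0)=\ord\tilde\theta(\psi^j(y')).
\]
The ratio $\theta/\tilde\theta$ is constant, so $a(y)+a(y')$ is the standard
basis vector with index $j_0$.
\end{proof}

\section{Maximality and index results}\label{max}

We now combine the two preceding sections. The link is a criterion for a rich
group to be the full automorphism group.

\begin{proposition}\label{fullcrit}
Let $H\le W_m$ be rich. Suppose that for every vertex $u$ of level $j<m$ and
every child $b$ of $u$, the map $(\eps_{u,1},\dots,\eps_{u,m-j})$ sends the
group
\[
H(b)=\{g\in H:\ gb=b,\ \eps_{b,i}(g)=0\text{ for }1\le i<m-j\}
\]
onto $\F_2^{m-j}$. Then $H=W_m$.
\end{proposition}

\begin{remark}
The condition at $b$ matters when $D$ is odd. It excludes subgroups in which
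the subtrees at the $D$ children of a vertex always have equal signs.
\end{remark}

\begin{proof}
The group $H_1$ contains $A_D$ and an odd permutation, so $H_1=S_D$. Let
$m\ge2$. For $a\in V_1$ the hypotheses pass to $H^a$, so by induction
$H^a=W_{m-1}$. By Lemma~\ref{rigid}, $H\supset(W_{m-1}')^D$. It remains to show
that the image $\overline H$ of $H$ in \eqref{quotient} contains $M^D$.

Fix $b\in V_1$ and $w\in M$. Choose $g\in H(b)$ with
$(\eps_1,\dots,\eps_m)(g)=(0,w)$. On $V_1$, the element $g$ is an even
permutation fixing $b$, hence a product of $3$-cycles on the other $D-1\ge3$
vertices. The lifts of these $3$-cycles in Lemma~\ref{threecycle} lie in $H(b)$,
and all their signs vanish because their orders are odd. We may thus assume that
$g$ is trivial on $V_1$. Its image is then a vector $x\in M^D$ with $x_b=0$ and
$\sum_ax_a=w$.

The group $\overline H\cap M^D$ is stable under $S_D$. So for each $a\ne b$ it
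contains $x+(a\,b)x$, which has entry $x_a$ in positions $a$ and $b$ and zeros
elsewhere. Adding all these vectors to $x$ gives the vector with $w$ in position
$b$ and zeros elsewhere. Since $b$ and $w$ were arbitrary,
$\overline H\supset M^D$.
\end{proof}

Put $S=\{2,p_1,p_2,p_3\}$, and suppose from now on that $f\in\End_d^N(\Q)$ lies
in the four sets $\cU_p$ constructed above.

\begin{proof}[Proof of Theorem~$\ref{sections}$]
We work over $\Q$. By Theorem~\ref{richthm}, $T$ is complete and all $G_n$ are
rich. Put $k=\lceil\log_2m\rceil$. Let $u$ be a vertex of level at least
$2k+r+4$, and let $b$ be a child of $u$.

Apply Theorem~\ref{localthm} at the level of $u$. For each $y\in Y$, some
element of $G$ takes the distinguished child of $y$ to $b$, and hence takes $y$
to $u$. The corresponding conjugates of $\sigma$ fix $b$ and are killed by every
$\eps_{b,i}$. Their images under $(\eps_{u,1},\dots,\eps_{u,m})$ span $\F_2^m$.

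Consequently, if $\beta$ has level at least $2k+r+4$, then the group induced by
$G^\beta$ on the first $m$ levels of $T^\beta$ satisfies the hypotheses of
Proposition~\ref{fullcrit}. The theorem follows, with $c'=r+6$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Completeness and part (1) are contained in Theorem~\ref{richthm}. Passing from
$\Q$ to $K$ multiplies the index by at most $[K:\Q]$, so for (2) we may take
$K=\Q$.

Put $j=2\lceil\log_2n\rceil+r+4$. If $j\ge n$, then
$[W_n:G_n]\le2^{D^j}$ by \eqref{richindex}. If $j<n$, the preceding proof shows
that $(G_n)^u=W_{n-j}$ for every $u\in V_j$. By Lemma~\ref{rigid}, $G_n$ then
contains $(W_{n-j}')^{V_j}$, which has index $2^{(n-j)D^j}$ in
$\ker(W_n\to W_j)$. Together with \eqref{richindex}, this gives
\[
[W_n:G_n]\le[W_j:G_j]\cdot2^{(n-j)D^j}\le2^{nD^j}.
\]
Finally, $D^j\le D^{r+6}n^{2\log_2D}$. So (2) holds in both cases with
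$c=D^{r+6}$.
\end{proof}

The next argument adapts the module-theoretic step of Stoll \cite{stoll}, in
the form used in \cite[Section 3]{JM}, from $D=2$ to any even $D$.

\begin{proof}[Proof of Theorem~$\ref{criterion}$]
The character $\eps_n\circ\rho$ is the quadratic character attached to
$\Delta_n$. So the $\Delta_n$ are independent exactly when the $\eps_n$ are
independent on $G$. This is clearly necessary for surjectivity.

Conversely, assume independence. We have $G_1=W_1$. Suppose that $G_n=W_n$ but
$G_{n+1}\ne W_{n+1}$. By richness, the image $U$ of $\ker(G_{n+1}\to G_n)$ in
$(S_D/A_D)^{V_n}=\F_2^{V_n}$ is a proper subspace. Its annihilator $U^\perp$ is a
non-zero $W_n$-submodule of $\F_2^{V_n}$.

We claim that every non-zero submodule contains $(1,\dots,1)$. If one of its
elements takes different values at two siblings, then adding its image under
their transposition gives the indicator function of that pair. As $D$ is even,
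$(1,\dots,1)$ is a sum of conjugates of this function. Otherwise the submodule
is pulled back from $\F_2^{V_{n-1}}$, and the claim follows by induction on $n$.

Thus $\eps_{n+1}$ vanishes on $\ker(G_{n+1}\to G_n)$. It therefore defines a
character of $G_n=W_n$, which must be a linear combination of
$\eps_1,\dots,\eps_n$. This contradicts independence.
\end{proof}

\section{Density of primes in orbits}

We finish with Theorem~\ref{density}, for which only richness is needed. The
reduction to fixed points is due to Odoni \cite{odoni} (see
\cite[Theorem 6.1]{JM} for rational functions), and the martingale argument is
due to Jones \cite{jones}.

\begin{lemma}\label{fpp}
If every $G_n$ is rich, then the proportion of elements of $G_n$ that fix a
vertex of $V_n$ tends to zero.
\end{lemma}

\begin{proof}
Choose $g\in G$ according to Haar measure, and let $N_n$ be the number of its
fixed points in $V_n$. Condition on the image of $g$ in
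$G_{n+1}/(A_D)^{V_n}$. The permutations that $g$ induces on the children of its
$N_n$ fixed vertices are then independent, and each is uniform on a coset of
$A_D$. On either coset the mean number of fixed points is $1$, because $A_D$ is
transitive. So $(N_n)$ is a non-negative integer-valued martingale, and it is
almost surely eventually constant.

Both cosets contain a permutation without fixed points, since the cycle types
$(D)$ and $(2,D-2)$ have opposite parities. Hence, given the image of $g$ in
$G_n$, the probability that $N_{n+1}=0$ is at least $(2/D!)^{N_n}$. It follows
that the eventual value is almost surely zero.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{density}$]
Fix $m\ge1$. Discard the finitely many primes at which $f$ has bad reduction,
at which $f^{-m}(\alpha)$ is not \'etale, or at which $f^n(\beta)\equiv\alpha$
for some $n<m$. Suppose that $\mathfrak p$ is one of the remaining primes and
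that $f^n(\beta)\equiv\alpha\bmod\mathfrak p$. Then $n\ge m$, and
$f^{n-m}(\beta)$ reduces to a rational point of $f^{-m}(\alpha)$ modulo
$\mathfrak p$. So Frobenius at $\mathfrak p$ fixes a vertex of $V_m$.

By the Chebotarev density theorem, the upper density of the primes in question
is at most the proportion of elements of $G_m$ that fix a vertex of $V_m$. Let
$m\to\infty$ and apply Lemma~\ref{fpp}.
\end{proof}

\end{document}
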